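\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\s{\subseteq}
\newcommand\ch{\textsf{\textup{CH}}}
\newcommand\gch{\textsf{\textup{GCH}}}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\res{\mathbin\upharpoonright}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\LL{\mathsf L}
\newcommand\pat{\mathbf p}
\renewcommand{\mid}{\mathrel{|}\allowbreak}

\DeclareMathOperator{\acc}{acc}
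\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\Col}{Col}

\title{The failure of diamond on all Kurepa trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kostana, Rinot and Shelah proved that diamond may fail on some Kurepa tree.
We show that it may fail on all Kurepa trees at once, in a model of $\gch$ in which Kurepa trees exist, and that this is equiconsistent with an inaccessible cardinal.
For a single tree no large cardinal is needed. In both cases, $2^{\aleph_1}$ may be made arbitrarily large while keeping $\ch$.
\end{abstract}
\maketitle

\section{Introduction}
An \emph{$\aleph_1$-tree} is a tree $S$ of height $\omega_1$ whose levels $S_\alpha$ are countable.
By a \emph{branch} we mean a chain that meets every level, and $\mathcal B(S)$ denotes the set of branches.
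The tree is \emph{Kurepa} iff $|\mathcal B(S)|\ge\aleph_2$.
It is \emph{binary} iff it is a downward-closed subset of ${}^{<\omega_1}2$ ordered by inclusion, in which case we identify each branch with its union.
Restricting Jensen's $\diamondsuit$ to the branches of a given tree yields the following principle.

\begin{defn}[Kostana--Rinot--Shelah, \cite{KRS}]
For an $\aleph_1$-tree $S$, $\diamondsuit(S)$ states that there is a sequence $\langle t_\alpha\mid\alpha<\omega_1\rangle\in\prod_{\alpha<\omega_1}S_\alpha$ such that every branch of $S$ passes through $t_\alpha$ for stationarily many $\alpha$.
\end{defn}

The principle holds whenever $|\mathcal B(S)|\le\aleph_1$, and it is hard to avoid for Kurepa trees as well.
By \cite[\S2]{KRS}, it follows from $\clubsuit$, from $\cov(\mathcal M)>|\mathcal B(S)|$, and from the existence of a Kurepa tree with more branches than $S$.
Under $\ch$, it holds unless $|\mathcal B(S)|=2^{\aleph_1}$.

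The main theorem of \cite{KRS} is that, consistently, $\diamondsuit(S)$ fails for some binary Kurepa tree $S$. We know of no other work on this failure.
The model of \cite{KRS} satisfies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, and when built over $\LL$ it has another Kurepa tree on which diamond holds \cite[Corollary~4.9]{KRS}.
This leaves room for three positive statements:
that $\ch$ implies $\diamondsuit(S)$ for all $S$,
that a counterexample must have exactly $\aleph_2$ branches,
and that if Kurepa trees exist then diamond holds on one of them.
We show that all three may fail. The failure persists even if finitely many guesses are allowed at each level, which is as far as one can go, since the levels are countable.

\begin{defn}
An $\aleph_1$-tree $S$ is \emph{elusive} iff for every sequence $\langle e_\alpha\mid\alpha<\omega_1\rangle$ of finite sets $e_\alpha\s S_\alpha$, there are $2^{\aleph_1}$ many branches of $S$ each of which misses $e_\alpha$ for club many $\alpha$.
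\end{defn}

An elusive tree is Kurepa, and diamond fails on it. Our first result requires no large cardinals. Free Souslin trees, defined in Section~\ref{sec2}, exist under $\diamondsuit$.

\begin{mainthm}\label{thma}
Suppose that $\ch$ holds, $T$ is a free Souslin tree, and $\lambda$ is an infinite cardinal with $\lambda^{\aleph_1}=\lambda$.
Then some proper $\aleph_2$-cc forcing that adds no reals makes $T$ elusive and forces $2^{\aleph_1}=\lambda$.
Moreover, if $\zfc$ is consistent, then so is $\gch$ together with the failure of $\diamondsuit(T)$ for a binary Kurepa tree $T$.
\end{mainthm}

Under $\ch$, handling all trees at once does require a large cardinal.

\begin{mainthm}\label{thmb}
Suppose that $\ch$ holds, or just that $\non(\mathcal M)=\aleph_1$.
If $\omega_2$ is not inaccessible in $\LL$, then $\diamondsuit(T)$ holds for some binary Kurepa tree $T$.
\end{mainthm}

Our main result is that one inaccessible cardinal suffices.

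\begin{mainthm}\label{thmc}
Suppose that $\kappa$ is inaccessible and $\lambda\ge\kappa$ is a cardinal with $\lambda^{<\kappa}=\lambda$.
Then there is a forcing extension in which:
\begin{itemize}
\item $\ch$ holds, $\kappa=\aleph_2$, and $2^{\aleph_1}=\lambda$;
\item there is a binary Kurepa tree;
\item every Kurepa tree is elusive.
\end{itemize}
In particular, an $\aleph_1$-tree $S$ of the extension satisfies $\diamondsuit(S)$ iff $|\mathcal B(S)|\le\aleph_1$.
If $\gch$ holds in the ground model and $\lambda=\kappa$, then $\gch$ holds in the extension.
\end{mainthm}

As in \cite{KRS}, we repeatedly add a branch together with a club on which it avoids a given sequence of guesses.
Here the conditions are countable, and all the generic branches go through a single free Souslin tree.
Krueger \cite{Kr} showed that the countable support product of such a tree is proper, adds no reals, and makes the tree Kurepa.
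The difficulty is to shoot the clubs without adding reals at limit stages.
For this we carry through the induction finitely many conditions that bound the same countable generic filter, an idea from Shelah's preservation theorem \cite[Chapter~XVIII, \S2]{Sh} (see also \cite{GS}).
We do not use that theorem, nor do we claim that the individual steps are proper. Instead we give a direct fusion argument, in which freeness lets continuum many possible generic filters share countably many nodes.
To go beyond length $\omega_2$, we use iterations with partial memory, another device of Shelah \cite{Sh592}.

\subsection{Organization of this paper}
Section~\ref{sec2} reviews free Souslin trees and introduces the single step of the iteration.

Section~\ref{sec3} proves Theorem~\ref{thmb}. It is independent of the sections after it.

Section~\ref{sec4} proves that the iteration adds no reals, and determines the stages at which it can add branches to an $\aleph_1$-tree.

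Section~\ref{sec5} proves Theorems~\ref{thma} and~\ref{thmc}, and ends with two corollaries and an open question.

\section{Warm up}\label{sec2}
In a notion of forcing, $q\le p$ means that $q$ is stronger, and trees are used as notions of forcing by reversing their order.
We write $\mathcal H_\theta$ for the sets of hereditary size less than a sufficiently large regular cardinal $\theta$.
For a set of ordinals $c$, let $\acc(c):=\{\alpha\in c\mid\sup(c\cap\alpha)=\alpha>0\}$.

\subsection{Free Souslin trees}
By a \emph{free Souslin tree} we mean a binary $\aleph_1$-tree $T$ such that every node has extensions at all higher levels, and, for all distinct nodes $x_1,\dots,x_k$ of the same level, the \emph{derived tree}
\[\{(y_1,\dots,y_k)\in T^k\mid\dom(y_1)=\dots=\dom(y_k)\ \&\ \forall j\,(x_j\s y_j)\}\]
has no uncountable chains or antichains.

\begin{fact}[Jensen; see \cite{DJ} or {\cite[\S6]{To}}]\label{freeexists}
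$\diamondsuit$ implies that there is a free Souslin tree.
\end{fact}

Below, $T^k$ is the full Cartesian power, and $\bar w\s\bar y$ is meant coordinatewise. The next lemma is standard.

\begin{lemma}\label{free}
Suppose that $T$ is a free Souslin tree, $N\prec\mathcal H_\theta$ is countable, $T\in N$, and $\delta=N\cap\omega_1$.
\begin{enumerate}
\item Every node of $T\cap N$ has infinitely many extensions in $T_\delta$.
\item Suppose that $\bar y\in(T_\delta)^k$ is injective, $\bar z\in T^k\cap N$, and $\bar z\s\bar y$.
If $D\in N$ is a subset of $T^k$ containing an extension of every extension of $\bar z$, then some $\bar w\in D\cap N$ satisfies $\bar w\s\bar y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For every $k$, the node has $k$ pairwise incomparable extensions in $N$, and each of these extends to level $\delta$.

(2) Choose $\gamma<\delta$ above the heights of $\bar z$ such that $\bar y\res\gamma$ is injective.
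In the derived tree above $\bar y\res\gamma$, the tuples extending a member of $D$ form a dense open set.
Take in $N$ a maximal antichain inside this set. It is countable, hence included in $N$, so $\bar y$ extends one of its members.
Thus $\bar y$ extends a tuple from $D$ whose heights are below $\delta$, and any such tuple is in $N$.
\end{proof}

\subsection{The single step}
Fix a free Souslin tree $T$. We shall need a generic branch of $T$ to produce branches of other trees, so we work with a combinatorial substitute for a $T$-name for a new subset of $\omega_1$.

\begin{defn}
A \emph{reading} is a map $\varphi$ assigning to each $x\in T$ a partial function from $\omega_1$ to $2$, such that:
\begin{itemize}
\item $x\s y$ implies $\varphi(x)\s\varphi(y)$;
\item for all $x\in T$ and $\gamma<\omega_1$, there is $y\supseteq x$ with $\gamma\in\dom(\varphi(y))$;
\item every node has two extensions that are apart.
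\end{itemize}
Here $x$ and $y$ are \emph{apart below $\alpha$} iff $\varphi(x)(\gamma)$ and $\varphi(y)(\gamma)$ are defined and different for some $\gamma<\alpha$, and \emph{apart} means apart below $\omega_1$.

An \emph{obstacle} is a sequence $F=\langle F_\alpha\mid\alpha<\omega_1\rangle$ of finite sets $F_\alpha\s{}^\alpha2$.
Given $\varphi$ and $F$, a node $x$ \emph{escapes} $\alpha$ iff for every $t\in F_\alpha$ there is $\gamma\in\alpha\cap\dom(\varphi(x))$ with $\varphi(x)(\gamma)\ne t(\gamma)$.
\end{defn}

The identity map is a reading. All of these notions are absolute between models with the same $\omega_1$. Being apart and escaping are both inherited by extensions of the nodes.

\begin{lemma}\label{apart}
Let $\varphi$ be a reading and $F$ an obstacle.
\begin{enumerate}
\item For every $k<\omega$, every node has $k$ pairwise apart extensions.
\item For all $z,z'\in T$, there are $w\supseteq z$ and $w'\supseteq z'$ that are apart.
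\item Among nodes that are pairwise apart below $\alpha$, at most $|F_\alpha|$ fail to escape $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), iterate the last clause in the definition of a reading.
For (2), take two extensions of $z$ whose readings differ at some $\gamma$, and take $w'\supseteq z'$ with $\gamma\in\dom(\varphi(w'))$. Then $w'$ is apart from one of the two.
For (3), note that if $\varphi(x)\res\alpha$ and $\varphi(y)\res\alpha$ are included in the same $t\in F_\alpha$, then $x$ and $y$ are not apart below $\alpha$.
\end{proof}

\begin{defn}
The poset $\QQ(\varphi,F)$ consists of all pairs $(x,c)$ such that $x\in T$, $c$ is a closed bounded subset of $\omega_1$, and $x$ escapes every $\alpha\in\acc(c)$.
We let $(x',c')\le(x,c)$ iff $x\s x'$ and $c$ is an initial segment of $c'$.
\end{defn}

One may always extend $x$, and one may always add an isolated point on top of $c$.
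Hence $(x,c)\mapsto x$ is a projection onto $T$, and a generic filter gives a $T$-generic branch $b$ and a club $C$.
The filter consists of those conditions $(x,c)$ for which $x\s b$ and $c$ is an initial segment of $C$.
By density, $f:=\bigcup\{\varphi(x)\mid x\in T,\ x\s b\}$ is a function from $\omega_1$ to $2$ that is not in the ground model. Clearly $f\res\alpha\notin F_\alpha$ for all $\alpha\in\acc(C)$.

\begin{lemma}\label{bound}
Suppose that $\langle(x_n,c_n)\mid n<\omega\rangle$ is decreasing in $\QQ(\varphi,F)$, and that the ordinals $\sup(c_n)$ are smaller than $\delta<\omega_1$ and converge to $\delta$.
If $y\in T$ extends every $x_n$ and escapes $\delta$, then $(y,\bigcup_nc_n\cup\{\delta\})$ is a lower bound of the sequence.
\end{lemma}
\begin{proof}
The second coordinate is closed and end-extends each $c_n$. Its accumulation points are $\delta$ and those of the $c_n$'s, and $y$ escapes all of them.
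\end{proof}

\section{Unavoidable diamonds}\label{sec3}
In \cite[Corollary~3.4]{KRS}, diamond is shown to hold on a Kurepa tree from $\LL[A]$ in extensions that preserve $\omega_1$, $\omega_2$ and the stationary subsets of $\omega_1$.
For Theorem~\ref{thmb} we use the same tree, but we cannot assume that stationary sets are preserved.

\begin{fact}[Po\'or--Shelah {\cite[\S4]{PS}}; see also {\cite[\S3]{KRS}}]\label{ps}
If $\omega_2$ is not inaccessible in $\LL$, then there are $A\s\omega_1$ and a Kurepa tree $S\in\LL[A]$ such that $\omega_1^{\LL[A]}=\omega_1$, $\omega_2^{\LL[A]}=\omega_2$, and $\mathcal B(S)\s\LL[A]$.
\end{fact}

We also use the classical fact that, for such an $A$, both $\gch$ and $\diamondsuit^*$ hold in $\LL[A]$ (see \cite{De}).
Recall that $\diamondsuit^*$ provides countable sets $\mathcal A_\delta\s\mathcal P(\delta)$ such that every $X\s\omega_1$ satisfies $X\cap\delta\in\mathcal A_\delta$ for club many $\delta$.

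\begin{proof}[Proof of Theorem~\ref{thmb}]
Let $A$ and $S$ be as in Fact~\ref{ps}. We may assume that the underlying set of $S$ is $\omega_1$.
Let $T$ consist of the proper initial segments of the characteristic functions of the branches of $S$.
The intersection of a branch with $\alpha$ is determined by its node at any sufficiently high level, so $T$ is a binary $\aleph_1$-tree.
A branch of $T$ is the characteristic function of a chain meeting every level of $S$.
So $T$ is Kurepa, $T\in\LL[A]$, and $\mathcal B(T)\s\LL[A]$.

In $\LL[A]$, the set $\mathcal B(T)$ has size $\aleph_2$.
As $\LL[A]$ computes $\omega_1$ and $\omega_2$ correctly, every countable subset of $\mathcal B(T)$ is covered by the range of an $\omega$-sequence of branches that lies in $\LL[A]$.
Using $\diamondsuit^*$ in $\LL[A]$, fix nodes $y^{\delta,k}_m\in T_\delta$, for $\delta<\omega_1$ and $k,m<\omega$, with the following property.
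For every sequence of branches $\langle a_m\mid m<\omega\rangle\in\LL[A]$, for club many $\delta$, there is $k$ such that $y^{\delta,k}_m=a_m\res\delta$ for all $m$.

Now work in $V$. Fix a nonmeager set $\{h_i\mid i<\omega_1\}\s{}^{\omega\times\omega}\omega$ and a partition $\langle S_i\mid i<\omega_1\rangle$ of $\omega_1$ into stationary sets.
For $k,n<\omega$ and $\delta\in S_i$, let
\[t^{k,n}_\delta:=y^{\delta,k}_{h_i(k,n)}.\]
We claim that one of the sequences $\langle t^{k,n}_\delta\mid\delta<\omega_1\rangle$ witnesses $\diamondsuit(T)$.

Otherwise, there are branches $b_{k,n}$ and a single club $C$ such that $b_{k,n}\res\delta\ne t^{k,n}_\delta$ for all $k,n<\omega$ and $\delta\in C$.
Fix a sequence of branches $\langle a_m\mid m<\omega\rangle\in\LL[A]$ and a map $r:\omega\times\omega\to\omega$ with $b_{k,n}=a_{r(k,n)}$ for all $k,n$.
The set of all $h$ satisfying $\forall k\,\exists n\,(h(k,n)=r(k,n))$ is a dense $G_\delta$, so it contains some $h_i$.
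Pick $\delta\in S_i\cap C$ and $k$ such that $y^{\delta,k}_m=a_m\res\delta$ for all $m$. Then pick $n$ with $h_i(k,n)=r(k,n)$.
We get $t^{k,n}_\delta=a_{r(k,n)}\res\delta=b_{k,n}\res\delta$, a contradiction.
\end{proof}

\section{Iterating without adding reals}\label{sec4}
Throughout this section, $T$ is a fixed free Souslin tree, and $\omega_1$ stands for $\omega_1^V$. We shall see that this cardinal is preserved.

\subsection{Iterations with memory}
\begin{defn}\label{iteration}
An \emph{iteration} of length $\lambda$ consists of a sequence $\langle(u_\xi,\dot\varphi_\xi,\dot F^\xi)\mid\xi<\lambda\rangle$ and posets $\PP_X$, given by a simultaneous recursion, such that:
\begin{enumerate}
\item each $u_\xi$ is a closed subset of $\xi$, where $X\s\lambda$ is called \emph{closed} iff $u_\eta\s X$ for all $\eta\in X$;
\item $\PP_{u_\xi}$ forces that $\dot\varphi_\xi$ is a reading and $\dot F^\xi$ is an obstacle, and $\dot\QQ_\xi$ is a $\PP_{u_\xi}$-name for $\QQ(\dot\varphi_\xi,\dot F^\xi)$;
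\item for a closed $X$, $\PP_X$ consists of all functions $p$ on countable subsets of $X$ such that, for each $\xi\in\dom(p)$, $p(\xi)=(x^p_\xi,c^p_\xi)$ is a pair of $\PP_{u_\xi}$-names and $p\res u_\xi\Vdash p(\xi)\in\dot\QQ_\xi$;\footnote{As usual, names are drawn from a set that contains the relevant check names and a representative of every other name.}
\item $q\le p$ iff $\dom(q)\supseteq\dom(p)$ and $q\res u_\xi\Vdash q(\xi)\le p(\xi)$ for all $\xi\in\dom(p)$.
\end{enumerate}
\end{defn}

For the rest of the section, fix an iteration of some ordinal length $\lambda$.
Every ordinal $\beta\le\lambda$ is a closed set, and so is $\bar u_\xi:=u_\xi\cup\{\xi\}$.
We call $x^p_\xi$ the \emph{node} of $p$ at $\xi$. When we speak of being apart or escaping at a coordinate $\xi$, we refer to $\dot\varphi_\xi$ and $\dot F^\xi$.

\begin{lemma}\label{basic}
Let $X\s Y$ be closed sets.
\begin{enumerate}
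\item If $p\in\PP_Y$, $r\in\PP_X$ and $r\le p\res X$, then $r\cup(p\res(Y\setminus X))$ is a condition extending $r$ and $p$.
So $\PP_X$ is a complete suborder of $\PP_Y$, and any statement about $V^{\PP_X}$ forced by $p$ is forced by $p\res X$.
\item If $u_\xi\s X\s\xi$, then $\PP_{X\cup\{\xi\}}$ is forcing equivalent to $\PP_X*\dot\QQ_\xi$.
\item For every finite $e\s X$, there are densely many $p\in\PP_X$ such that $e\s\dom(p)$ and $x^p_\xi$ is a check name for all $\xi\in e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clause (1) is verified by induction on the coordinates.
For (2), note that a $\PP_X$-name for an element of $\dot\QQ_\xi$ is densely often forced to equal a $\PP_{u_\xi}$-name.
For (3), put $e$ into the domain and go through $e$ in decreasing order. At $\xi$, strengthen $p\res u_\xi$ to decide $x^p_\xi$, and replace $x^p_\xi$ by the check name of its value.
\end{proof}

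If $H\s\PP_Y$ is generic and $X\s Y$ is closed, let $H_X:=H\cap\PP_X$.
For $\xi\in Y$, let $H(\xi)$ be the induced generic filter on $\QQ_\xi$, and let $b_\xi$, $C_\xi$ and $f_\xi$ be the branch, club and function that it gives.

\begin{lemma}\label{member}
Suppose that $H\s\PP_X$ is generic, $r\in\PP_X$, and $r(\xi)^H\in H(\xi)$ for all $\xi\in\dom(r)$. Then $r\in H$.
\end{lemma}
\begin{proof}
It suffices to show that $r$ is compatible with any $q$ that forces the hypothesis. We may assume that $\dom(r)\s\dom(q)$.
Define a common extension $q'$ by recursion, letting $q'(\xi):=q(\xi)$ for $\xi\notin\dom(r)$.
For $\xi\in\dom(r)$, the condition $q'\res u_\xi$ forces that $q(\xi)$ and $r(\xi)$ are compatible. Indeed, otherwise Lemma~\ref{basic}(1) gives an extension of $q$ forcing $r(\xi)\notin\dot H(\xi)$.
Let $q'(\xi)$ name a common extension of the two.
\end{proof}

\begin{remark}\label{reorder}
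The posets $\PP_X$ depend on the sets $u_\xi$, but not otherwise on the order of the coordinates.
If $X$ is closed, then listing $X$ before $\lambda\setminus X$ gives an isomorphic iteration in which $X$ is an initial segment.
So whatever we prove about the posets $\PP_\beta$ applies to all the $\PP_X$.
\end{remark}

\subsection{Systems of conditions}
We shall handle finitely many conditions at once. Some will be required to agree on certain closed sets, and some to share a node at certain coordinates.

\begin{defn}
A \emph{pattern} $\pat$ consists of:
\begin{itemize}
\item a finite nonempty set $I$;
\item equivalence relations $E_\xi$ on $I$, for $\xi<\lambda$, with $E_\xi\s E_\eta$ whenever $\eta\in u_\xi$;
\item a finite set of \emph{anchors}, which are pairs $(\xi,J)$ such that $J$ is a nonempty union of $E_\xi$-classes, where distinct anchors at the same coordinate $\xi$ have disjoint $J$'s.
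\end{itemize}
A \emph{$\pat$-system} in $\PP_\beta$ is a family $\bar p=\langle p_i\mid i\in I\rangle$ of conditions in $\PP_\beta$ such that:
\begin{enumerate}
\item[(S1)] if $i\mathrel{E_\xi}j$, then $p_i(\xi)$ and $p_j(\xi)$ are equal or both undefined;
\item[(S2)] for each anchor $(\xi,J)$ with $\xi<\beta$, there is $z\in T$ such that $x^{p_i}_\xi=\check z$ for all $i\in J$. We call $z$ the node of $\bar p$ at this anchor.
\end{enumerate}
We write $\bar q\le\bar p$ iff $q_i\le p_i$ for all $i\in I$.
\end{defn}

Note that $i\mathrel{E_\xi}j$ implies $p_i\res\bar u_\xi=p_j\res\bar u_\xi$. A single condition is a system for the \emph{trivial pattern}, which has one index and no anchors.

\begin{lemma}\label{systems}
Let $\bar p$ be a $\pat$-system in $\PP_\beta$.
\begin{enumerate}
\item Replacing the node at each anchor by an arbitrary extension of it yields a $\pat$-system extending $\bar p$.
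\item Suppose that $X\s\beta$ is closed, $i\in I$, $r\in\PP_X$ and $r\le p_i\res X$.
Then there is a $\pat$-system $\bar q\le\bar p$ that agrees with $\bar p$ outside $X$ and satisfies $q_i\res X\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Nodes of conditions can be extended freely, and (S1) is kept because anchors are unions of classes.

(2) By Lemma~\ref{basic}(3), we may assume that $x^r_\xi$ is a check name for every $\xi\in X$ that carries an anchor. For $j\in I$ and $\xi\in X$, let
\[q_j(\xi):=\begin{cases}
r(\xi),&\text{if }j\mathrel{E_\xi}i;\\
(x^r_\xi,c^{p_j}_\xi),&\text{if not, but $i,j\in J$ for some anchor }(\xi,J);\\
p_j(\xi),&\text{otherwise}.
\end{cases}\]
Outside $X$, let $q_j$ agree with $p_j$. We check by induction on the coordinates that $q_j$ is a condition extending $p_j$.
In the first case, $q_j\res u_\xi=r\res u_\xi$ and $p_j(\xi)=p_i(\xi)$, so this follows from $r\le p_i\res X$.
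In the second case, $x^r_\xi$ is the check name of an extension of the node of $\bar p$ at $(\xi,J)$. The third case is clear.

Indices that are $E_\xi$-equivalent fall under the same case and get the same value, so (S1) holds.
For an anchor $(\xi,J)$ with $\xi\in X$, if $i\in J$, then all members of $J$ get the node $x^r_\xi$. If $i\notin J$, then all of them fall under the third case. So (S2) holds.
\end{proof}

Applying Clause (2) to each index in turn, we can extend a system so that its members lie in prescribed dense open sets.

\subsection{The extension lemma}
In this subsection, fix a countable $M\prec\mathcal H_\theta$ containing $T$ and the iteration, and let $\delta:=M\cap\omega_1$.
By Lemma~\ref{free}(1), fix pairwise disjoint sets $Y_\xi\s T_\delta$, for $\xi\in M\cap\lambda$, each of which contains an extension of every node of $T\cap M$.
The nodes of $Y_\xi$ are set aside for use at coordinate $\xi$. Write $Y_{\ge\alpha}:=\bigcup\{Y_\xi\mid\xi\in M\cap[\alpha,\lambda)\}$.

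\begin{defn}
Let $\alpha\le\lambda$ be in $M$. A filter $G$ on $M\cap\PP_\alpha$ is \emph{good for $\alpha$} iff for every $k<\omega$, every dense $D\s\PP_\alpha\times T^k$ in $M$, and every injective $\bar y\in(Y_{\ge\alpha})^k$,
there is $(g,\bar w)\in D\cap M$ with $g\in G$ and $\bar w\s\bar y$.
\end{defn}

As usual, it suffices to consider dense open sets, and the conclusion extends to sets that are dense below a pair $(g,\bar w)\in M$ with $g\in G$ and $\bar w\s\bar y$.
The case $k=0$ says that $G$ is $M$-generic. By Lemma~\ref{free}(2), the trivial filter is good for $0$.

\begin{defn}
Let $\beta\le\lambda$ be a limit ordinal in $M$, and let $p\in M\cap\PP_\beta$.
A set $R\s M\cap\PP_\beta$ is \emph{attainable below $p$} iff for every $\alpha\in M\cap\beta$, every $G$ good for $\alpha$, and every $p'\le p$ in $M\cap\PP_\beta$ with $p'\res\alpha\in G$,
there is $p''\le p'$ in $R$ with $p''\res\alpha\in G$.
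\end{defn}

\begin{lemma}\label{main}
Suppose that:
\begin{itemize}
\item $\alpha\le\beta\le\lambda$, with $\alpha,\beta\in M$;
\item $G$ is good for $\alpha$, $p\in M\cap\PP_\beta$, and $p\res\alpha\in G$;
\item $\pat$ is a pattern whose anchors are all at coordinates below $\alpha$;
\item $\bar q$ is a $\pat$-system in $\PP_\alpha$ consisting of lower bounds of $G$.
\end{itemize}
Then there are a filter $G'$ that is good for $\beta$ and contains $p$, and a $\pat$-system $\bar q'\le\bar q$ in $\PP_\beta$ consisting of lower bounds of $G'$.

If $\beta>\alpha$ is a limit ordinal, then $G'$ may be required to meet countably many given sets that are attainable below $p$.
\end{lemma}
\begin{proof}
We argue by induction on $\beta\in M$, for all the other data simultaneously. The case $\beta=\alpha$ is trivial.

\medskip\noindent\textbf{The successor case.}
Suppose that $\beta=\xi+1>\alpha$. By the induction hypothesis, we may assume that $\alpha=\xi$.
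By Lemma~\ref{basic} and the genericity of $G$, we may strengthen $p$ in $M$, keeping $p\res\xi\in G$, so that $x^p_\xi=\check z$ for some $z\in T$.

Extend $\bar q$ so that each $q_i$ decides $|\dot F^\xi_\delta|$, and let $k$ be the sum of these values over $i\in I$.
By Lemma~\ref{apart}(1) and genericity, there are extensions $z_0,\dots,z_k\in M$ of $z$ that some member of $G$ forces to be pairwise apart below $\delta$.
Extend $\bar q$ again so that each $q_i$ decides which of them escape $\delta$.
By Lemma~\ref{apart}(3), some $z_l$ is forced by every $q_i$ to escape $\delta$.
Replace the node of $p$ at $\xi$ by $\check z_l$, and pick $y\in Y_\xi$ extending $z_l$.

Call $p'\in M\cap\PP_\beta$ \emph{suitable} iff $p'\res\xi\in G$ and $x^{p'}_\xi$ is the check name of an initial segment $z'$ of $y$.
Suppose that $p'$ is suitable, $D\s\PP_\beta\times T^n$ is a dense open set in $M$, and $\bar y\in(Y_{\ge\beta})^n$ is injective. The set
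\[\{(r\res\xi,w,\bar w)\mid(r,\bar w)\in D,\ r\le p',\ x^r_\xi=\check w\}\]
is in $M$, and by Lemma~\ref{basic} it is dense below $(p'\res\xi,z',\bar\emptyset)$ in $\PP_\xi\times T^{1+n}$.
Apply the goodness of $G$ to the injective tuple $y{}^\smallfrown\bar y$. We get a suitable $r\le p'$ and $\bar w\s\bar y$ with $(r,\bar w)\in D\cap M$.
There are only countably many pairs $(D,\bar y)$. So there is a decreasing sequence $\langle p_n\mid n<\omega\rangle$ of suitable conditions, with $p_0=p$, that generates a filter $G'$ good for $\beta$.

Let $\dot c$ be a $\PP_{u_\xi}$-name for $\bigcup_nc^{p_n}_\xi\cup\{\delta\}$, and put $q'_i:=q_i\cup\{(\xi,(\check y,\dot c))\}$.
Each $q_i$ extends every $p_n\res\xi$, so $q_i\res u_\xi$ forces that $\langle p_n(\xi)\mid n<\omega\rangle$ is decreasing.
As $G'$ is $M$-generic, it also forces that the ordinals $\sup(c^{p_n}_\xi)$ are smaller than $\delta$ and converge to $\delta$.
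By Lemma~\ref{bound}, $q'_i$ is a lower bound of $G'$.
All the $q'_i$ have the same value at $\xi$, so $\bar q'$ is a $\pat$-system.

\medskip\noindent\textbf{The limit case.}
Suppose that $\beta>\alpha$ is a limit ordinal.
For a dense $D\s\PP_\beta\times T^k$ in $M$ and an injective $\bar y\in(Y_{\ge\beta})^k$, the set
\[R(D,\bar y):=\{r\in M\cap\PP_\beta\mid\exists\bar w\in M\,(\bar w\s\bar y\ \&\ (r,\bar w)\in D)\}\]
is attainable below $p$.
Indeed, for $\alpha'\in M\cap\beta$ and $p'\in M\cap\PP_\beta$, the set $\{(r\res\alpha',\bar w)\mid(r,\bar w)\in D,\ r\le p'\}$ is in $M$ and is dense below $(p'\res\alpha',\bar\emptyset)$, while $Y_{\ge\beta}\s Y_{\ge\alpha'}$.
Let $\langle R_n\mid n<\omega\rangle$ list all the sets $R(D,\bar y)$ together with the given attainable sets.

Fix the following objects:
\begin{itemize}
\item an increasing sequence $\langle\beta_n\mid n<\omega\rangle$ cofinal in $M\cap\beta$, with $\beta_0=\alpha$;
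\item a countable $N\prec\mathcal H_\theta$ having as elements $M$, $T$, the iteration, $\langle Y_\xi\mid\xi\in M\cap\lambda\rangle$, $G$, $\pat$ and $\bar q$;
\item an increasing sequence $\langle\varepsilon_n\mid n<\omega\rangle$ cofinal in $\delta':=N\cap\omega_1$;
\item a list $\langle\xi_n\mid n<\omega\rangle$ of $W:=N\cap\sup_n\beta_n$ in which every element appears infinitely often, and such that $\xi_n<\beta_{n+1}$.
\end{itemize}

Here is the plan. We apply the induction hypothesis infinitely often, which strengthens $\bar q$ infinitely often, and we need a lower bound at the end.
That bound will have nodes at level $\delta'$, and these must escape $\delta'$, although $N$ knows nothing about the obstacles at $\delta'$.
So at stage $n$ we split the conditions at $\xi_n$. One copy is committed to a node of $T_{\delta'}$, and the other is kept in reserve.
This produces infinitely many options at each coordinate, of which an obstacle can rule out only finitely many.

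\smallskip\noindent\emph{The patterns.}
Let $Z_\xi:=\{n<\omega\mid\xi_n=\xi\}$ and $Z(X):=\bigcup_{\xi\in X}Z_\xi$.
Call a subset of $\omega$ \emph{sparse} iff it meets each $Z_\xi$ at most once.
Let $I$ and $E_\xi$ be the index set and the relations of $\pat$. We define patterns $\pat_n\in N$. The index set of $\pat_n$ is
\[I_n:=\{(i,s)\mid i\in I,\ s\s n\text{ is sparse}\},\]
and its relations are given by
\[(i,s)\mathrel{E^n_\xi}(j,t)\iff i\mathrel{E_\xi}j\ \text{ and }\ s\cap Z(\bar u_\xi)=t\cap Z(\bar u_\xi).\]
Say that $(i,s)$ is \emph{free at $\xi$} iff $s\cap Z_\xi=\emptyset$.
Partition the members of $I_n$ that are free at $\xi_n$ into \emph{$n$-cells} of two kinds.
Each anchor $(\xi_n,J)$ of $\pat$ gives one cell of the first kind, consisting of all those members $(i,s)$ with $i\in J$.
The remaining members are divided into their $E^n_{\xi_n}$-classes, and these are the cells of the second kind.
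The anchors of $\pat_n$ are:
\begin{itemize}
\item for each anchor $(\xi,J)$ of $\pat$, the pair
\[(\xi,\{(i,s)\in I_n\mid i\in J\text{ and $(i,s)$ is free at }\xi\});\]
\item for each $m<n$ and each $m$-cell $K$, the \emph{committed} anchor
\[a_n(m,K):=(\xi_m,\{(i,s)\in I_n\mid m\in s\ \&\ (i,s\cap m)\in K\}).\]
\end{itemize}
Cells are unions of classes, so each anchor is a union of classes. Sparseness ensures that anchors at the same coordinate are disjoint.
Thus $\pat_n$ is a pattern, and its anchors are at coordinates below $\beta_n$. We identify $\pat_0$ with $\pat$.

\begin{claim}\label{claim1}
There are conditions $p_n\in M\cap\PP_\beta$, filters $G_n\in N$, $\pat_n$-systems $\bar q^n\in N$ in $\PP_{\beta_n}$, ordinals $\gamma_n<\delta'$, and pairwise distinct nodes $y(m,K)\in T_{\delta'}$ for $m<\omega$ and $m$-cells $K$, such that $(p_0,G_0,\bar q^0)=(p,G,\bar q)$ and, for every $n$, writing $\xi:=\xi_n$:
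\begin{enumerate}
\item[(a)] $p_{n+1}\le p_n$ and $p_{n+1}\in R_n$;
\item[(b)] $G_n$ is good for $\beta_n$, $p_n\res\beta_n\in G_n$, and $\bar q^n$ consists of lower bounds of $G_n$;
\item[(c)] $q^{n+1}_{(i,s)}\le q^n_{(i,s\cap n)}$ for all $(i,s)\in I_{n+1}$;
\item[(d)] every member $r$ of $\bar q^{n+1}$ has $\xi\in\dom(r)$ and $r\res u_\xi\Vdash\varepsilon_n\le\sup(c^r_\xi)<\gamma_n$;
\item[(e)] if $(i,s)\in I_n$ is free at $\xi$, then $q^{n+1}_{(i,s)}\res u_\xi$ forces that the nodes at $\xi$ of $q^{n+1}_{(i,s)}$ and of $q^{n+1}_{(i,s\cup\{n\})}$ are apart below $\gamma_n$;
\item[(f)] for each $m<n$ and $m$-cell $K$, the node of $\bar q^n$ at $a_n(m,K)$ is an initial segment of $y(m,K)$.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose that $p_n$, $G_n$, $\bar q^n$ and the nodes $y(m,K)$ for $m<n$ are given, and let $\xi:=\xi_n$.
By attainability, choose $p_{n+1}\le p_n$ in $R_n$ with $p_{n+1}\res\beta_n\in G_n$.
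Call $(G^*,\bar r,\gamma)$ a \emph{continuation} iff $\gamma<\omega_1$, $\bar r$ is a $\pat_{n+1}$-system in $\PP_{\beta_{n+1}}$, and putting $(G_{n+1},\bar q^{n+1},\gamma_n):=(G^*,\bar r,\gamma)$ fulfills (b) for $n+1$ and (c)--(e) for $n$.
The set of continuations is definable from parameters in $N$, so it belongs to $N$.

Let $\bar z$ list the nodes of $\bar q^n$ at the anchors $a_n(m,K)$, and let $\bar y$ list the corresponding nodes $y(m,K)$.
Let $D\in N$ be the set of all tuples that list the nodes at the anchors $a_{n+1}(m,K)$, for $m<n$, of the system in some continuation.
We show that every extension $\bar z'$ of $\bar z$ has an extension in $D$. This takes four steps.

First, extend the nodes of $\bar q^n$ to $\bar z'$, using Lemma~\ref{systems}(1). Apply the induction hypothesis to the resulting system, with $\beta_n$, $\beta_{n+1}$, $G_n$, $p_{n+1}\res\beta_{n+1}$ and $\pat_n$.
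We get a filter $G^*$ that is good for $\beta_{n+1}$ and contains $p_{n+1}\res\beta_{n+1}$, and a $\pat_n$-system in $\PP_{\beta_{n+1}}$ of lower bounds of $G^*$.

Second, treat the $E^n_\xi$-classes one at a time, making identical changes at $\xi$ for all members of the class.
Put $\xi$ in the domain if it is absent, and add an isolated point above $\varepsilon_n$ on top of the second component.
By Lemma~\ref{systems}(2) with $X=u_\xi$, arrange that the restriction to $u_\xi$ decides the node and the supremum of the second component. Then replace the node by the check name of its value.
The result is a $\pat_n$-system in which the members indexed by any one $n$-cell have the same check name as their node at $\xi$.

Third, for $(i,s)\in I_{n+1}$, let $r_{(i,s)}$ be the member of this system indexed by $(i,s\cap n)$.
Let $\pat^+$ be the pattern obtained from $\pat_{n+1}$ by adding the anchor $(\xi,K)$ for each $n$-cell $K$ of the second kind.
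Then $\bar r$ is a $\pat^+$-system. For every $n$-cell $K$, of either kind, $(\xi,K)$ and $a_{n+1}(n,K)$ are distinct anchors of $\pat^+$.

Fourth, treat in turn each $(i,s)\in I_n$ that is free at $\xi$, say with cell $K$.
The indices $(i,s)$ and $(i,s\cup\{n\})$ are $E^{n+1}_\eta$-equivalent for all $\eta\in u_\xi$, so the two conditions have the same restriction to $u_\xi$.
By Lemma~\ref{apart}(2), some extension of this restriction forces certain extensions $w,w'$ of the nodes at $(\xi,K)$ and at $a_{n+1}(n,K)$ to be apart below a certain countable ordinal.
Apply Lemma~\ref{systems}(2) for $\pat^+$ with $X=u_\xi$, and then use Lemma~\ref{systems}(1) to extend the two nodes to $w$ and $w'$.
This step does not alter the second components at $\xi$, and apartness is inherited by extensions.

With a large enough $\gamma<\omega_1$, we now have a continuation whose tuple extends $\bar z'$.

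By Lemma~\ref{free}(2), some $\bar w\in D\cap N$ satisfies $\bar w\s\bar y$. Let $(G_{n+1},\bar q^{n+1},\gamma_n)\in N$ be a continuation witnessing $\bar w\in D$.
Finally, by Lemma~\ref{free}(1), choose for each $n$-cell $K$ a new node $y(n,K)\in T_{\delta'}$ extending the node of $\bar q^{n+1}$ at $a_{n+1}(n,K)$.
\end{proof}

Let $G'$ be the filter on $M\cap\PP_\beta$ generated by the $p_n$'s. It meets every $R_n$, so it is good for $\beta$ and meets the given attainable sets.

\smallskip\noindent\emph{The lower bounds.}
For $i\in I$ and a sparse set $\sigma\s\omega$, possibly lying in a generic extension, let
\[r_n(i,\sigma):=q^n_{(i,\sigma\cap n)}.\]
These conditions decrease with $n$, and their domains are subsets of $W$, since $\bar q^n\in N$.
By (S1), the restriction $r_n(i,\sigma)\res\bar u_\xi$ depends only on the $E_\xi$-class of $i$ and on $\sigma\cap Z(\bar u_\xi)$.

\begin{claim}\label{claim2}
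There are a $\pat$-system $\bar q'$ in $\PP_\beta$ and, for $i\in I$ and $\xi\in W$, $\PP_{u_\xi}$-names $\dot m_{i,\xi}$ for elements of $Z_\xi$, such that the following holds for all $i\in I$ and $\xi\in W$:
\begin{enumerate}
\item[$(\dagger)_\xi$] $\xi\in\dom(q'_i)$, and $q'_i\res u_\xi$ forces that, for $\sigma:=\{\dot m_{i,\eta}\mid\eta\in W\cap\bar u_\xi\}$ and for all $n$,
we have $r_n(i,\sigma)\res u_\xi\in\dot H_{u_\xi}$, and $q'_i(\xi)\le r_n(i,\sigma)(\xi)$ whenever the latter is defined.
\end{enumerate}
\end{claim}
\begin{proof}
We define $\dot m_{i,\xi}$ and $q'_i(\xi)$ by recursion on $\xi\in W$, choosing the same names for $E_\xi$-equivalent indices.
At the finitely many coordinates that carry an anchor of $\pat$, all of which lie in $W$, we shall also strengthen the part of the system already built. This preserves $(\dagger)_\eta$ for the earlier $\eta$.

Suppose that we have reached $\xi$. Fix $i\in I$ and a generic $H\s\PP_{u_\xi}$ containing $q'_i\res u_\xi$, and work in $V[H]$. Let
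\[\tau:=\{\dot m_{i,\eta}^H\mid\eta\in W\cap u_\xi\}.\]
This is a sparse set disjoint from $Z_\xi$.
For $\eta\in u_\xi\cap\dom(r_n(i,\tau))$, the set $\sigma$ appearing in $(\dagger)_\eta$ is $\tau\cap Z(\bar u_\eta)$. Hence $r_n(i,\tau)(\eta)^H\in H(\eta)$.
By Lemma~\ref{member}, $r_n(i,\tau)\res u_\xi\in H$. Adding an element of $Z_\xi$ to $\tau$ does not change this restriction, so
\begin{equation}\label{inH}
r_n(i,\tau\cup\{m\})\res u_\xi=r_n(i,\tau)\res u_\xi\in H\quad\text{for all }n<\omega\text{ and }m\in Z_\xi.
\end{equation}
For $m\in Z_\xi$, let $K_m$ be the $m$-cell containing $(i,\tau\cap m)$, and let $y_m:=y(m,K_m)$.
By \eqref{inH}, the values $r_n(i,\tau\cup\{m\})(\xi)^H$ form a decreasing sequence in $\QQ_\xi$.
For $n>m$, the index $(i,(\tau\cup\{m\})\cap n)$ belongs to the anchor $a_n(m,K_m)$.
So, by (f), all the nodes of this sequence are initial segments of $y_m$.

The nodes $y_m$, for $m\in Z_\xi$, are pairwise apart below $\delta'$.
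To see this, let $m<m'$ be in $Z_\xi$. By (e) and \eqref{inH}, the nodes at $\xi$ of $r_{m+1}(i,\tau)$ and of $r_{m+1}(i,\tau\cup\{m\})$ are apart below $\gamma_m$.
The second of these is an initial segment of $y_m$.
The first is an initial segment of $y_{m'}$, because $r_{m+1}(i,\tau)=r_{m+1}(i,\tau\cup\{m'\})$.
By Lemma~\ref{apart}(3), it follows that $y_m$ escapes $\delta'$ for all but finitely many $m\in Z_\xi$.

Back in $V$, we define $\dot m_{i,\xi}$.
If $i$ belongs to no anchor of $\pat$ at $\xi$, let it name the least $m\in Z_\xi$ such that $y_m$ escapes $\delta'$, or $\min(Z_\xi)$ if there is none.
If $(\xi,J)$ is an anchor of $\pat$ and $i\in J$, then $K_m$ is the cell of the first kind given by $J$. So $y_m$ depends neither on $H$ nor on the choice of $i\in J$.
Using Lemma~\ref{systems}(2), strengthen $\bar q'\res\xi$ so that each $q'_i\res u_\xi$, for $i\in J$, decides a bound on those $m$ for which $y_m$ fails to escape $\delta'$.
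Pick $m_J\in Z_\xi$ above all these bounds, and let $\dot m_{i,\xi}:=\check m_J$ for all $i\in J$.

In both cases, writing $m$ for the value of $\dot m_{i,\xi}$, let $q'_i(\xi)$ be a pair of names for
\[\Bigl(y_m,\ \bigcup\nolimits_nc_\xi^{r_n(i,\tau\cup\{m\})}\cup\{\delta'\}\Bigr),\]
where the union is over those $n$ for which the term is defined.
In the second case, take the first name to be the check name of $y_{m_J}$, which secures (S2).
The definitions depend only on the $E_\xi$-class of $i$, so (S1) can be maintained.

Since $Z_\xi$ is infinite, (d) and \eqref{inH} show that the suprema of the sets in the union are smaller than $\delta'$ and converge to $\delta'$.
So Lemma~\ref{bound} shows that $q'_i\res u_\xi$ forces $q'_i(\xi)$ to be a lower bound of the values $r_n(i,\tau\cup\{m\})(\xi)$.
Together with \eqref{inH}, this is $(\dagger)_\xi$.
As $W$ is countable and there are only finitely many strengthenings, the recursion produces a $\pat$-system.
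\end{proof}

Since $r_0(i,\sigma)=q_i$, Claim~\ref{claim2} gives $\bar q'\le\bar q$.
It remains to check that $q'_i\le p_n$ for all $i$ and $n$.
Let $\xi\in\dom(p_n)$. Then $\xi\in M\cap\beta\s W$. Choose $l\ge n$ with $\xi<\beta_l$.
By (a) and (b), every member of $\bar q^l$ extends $p_n\res\beta_l$.
So, by $(\dagger)_\xi$, the condition $q'_i\res u_\xi$ forces that
\[q'_i(\xi)\le r_l(i,\sigma)(\xi)\le p_n(\xi).\]
Thus $\bar q'$ consists of lower bounds of $G'$.
\end{proof}

\begin{cor}\label{nnr}
Let $X$ be closed. For every countable $M\prec\mathcal H_\theta$ containing $T$, $X$ and the iteration, every $p\in M\cap\PP_X$ belongs to an $M$-generic filter that has a lower bound.
In particular, $\PP_X$ is proper and adds no new countable sequences of ordinals.
\end{cor}
\begin{proof}
By Remark~\ref{reorder}, we may assume that $X$ is an ordinal $\beta$. Apply Lemma~\ref{main} with $\alpha=0$ and the trivial pattern.
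\end{proof}

\subsection{Density and new branches}
\begin{lemma}\label{density}
For every closed $X$, the Boolean completion of $\PP_X$ has a dense subset of size at most $(|X|+2)^{\aleph_0}$.
\end{lemma}
\begin{proof}
Consider functions $a$ from a countable subset of $X$ to ${}^{<\omega_1}2\times[\omega_1]^{\le\aleph_0}$. There are at most $(|X|+2)^{\aleph_0}$ of them.
Let $\Phi_a$ state that, whenever $a(\xi)=(x,c)$, we have $x\s b_\xi$ and $c$ is an initial segment of $C_\xi$.
Given $p\in\PP_X$, we find $a$ such that the Boolean value of $\Phi_a$ is nonzero and below $p$.

By Corollary~\ref{nnr}, take a suitable $M$ and an $M$-generic filter $G\ni p$ with a lower bound $q$.
No reals are added, so for $r\in G$ and $\xi\in\dom(r)$, some member of $G\cap\PP_{u_\xi}$ forces $r(\xi)$ to equal a ground model pair $v(r,\xi)$.
For $\xi\in M\cap X$, let $a(\xi)$ be the coordinatewise union of the pairs $v(r,\xi)$.
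Since $q$ forces each $v(r,\xi)$ into $\dot H(\xi)$, this is a function of the required kind, and $q$ forces $\Phi_a$.

Conversely, suppose that $H$ is generic and $\Phi_a$ holds in $V[H]$.
We show by induction on $\xi$ that $r(\xi)^H\in H(\xi)$ for all $r\in G$ with $\xi\in\dom(r)$.
By the induction hypothesis and Lemma~\ref{member}, $r\res u_\xi\in H$ for all $r\in G$.
So $r(\xi)^H=v(r,\xi)$ is a condition in $\QQ_\xi$, and it lies in $H(\xi)$ by $\Phi_a$.
One more application of Lemma~\ref{member} gives $p\in H$.
\end{proof}

The next lemma says that forcing with $T$ is the only source of new branches.

\begin{lemma}\label{branches}
Suppose that $H\s\PP_\lambda$ is generic, $\alpha\le\lambda$, and $S\in V[H_\alpha]$ is an $\aleph_1$-tree with a branch in $V[H]\setminus V[H_\alpha]$.
Then for some $\xi\in[\alpha,\lambda)$, $S$ has a branch in $V[H_\xi][b_\xi]\setminus V[H_\xi]$.
\end{lemma}
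\begin{proof}
We may assume that the underlying set of $S$ is $\omega_1$. Let $b$ be a branch outside $V[H_\alpha]$, and let $\beta>\alpha$ be least with $b\in V[H_\beta]$.

\begin{claim}
$\beta$ is a successor ordinal.
\end{claim}
\begin{proof}
Suppose not. Fix a $\PP_\alpha$-name $\dot S$, a $\PP_\beta$-name $\dot b$, and $p\in\PP_\beta$ forcing that $\dot S$ is an $\aleph_1$-tree on $\omega_1$ and that $\dot b$ is a branch of $\dot S$ lying in no $V[\dot H_{\alpha'}]$ with $\alpha'<\beta$.
Take $M$ and $\delta$ as in the previous subsection, with these objects in $M$. For $t\s\delta$, let
\[R_t:=\{r\in M\cap\PP_\beta\mid r\text{ decides ``}\gamma\in\dot b\text{'' contrary to $t$, for some }\gamma<\delta\}.\]
This set is attainable below $p$. Indeed, let $\alpha'\in M\cap\beta$, and let $p'\le p$ be in $M$.
Densely many $g\le p'\res\alpha'$ have the following property: there are $\gamma$ and $r^0,r^1\le p'$ that decide ``$\gamma\in\dot b$'' in opposite ways, with $r^0\res\alpha'=r^1\res\alpha'=g$.
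For otherwise some extension of $p'$ would force $\dot b\in V[\dot H_{\alpha'}]$.
An $M$-generic filter containing $p'\res\alpha'$ contains such a $g$, with witnesses in $M$, and one of $r^0,r^1$ is in $R_t$.

By Lemma~\ref{main}, there is a filter $G$, good for $\alpha$ and containing $p\res\alpha$, with a lower bound $q$.
By Corollary~\ref{nnr}, we may assume that $q$ forces $\{\{\gamma<\delta\mid\gamma<_{\dot S}s\}\mid s\in\dot S_\delta\}$ to equal a countable set $\mathcal T\in V$.
By Lemma~\ref{main} again, some $q'\le q$ is a lower bound of an $M$-generic filter on $M\cap\PP_\beta$ that contains $p$ and meets $R_t$ for all $t\in\mathcal T$.
Then $q'$ forces $\dot b\cap\delta\notin\mathcal T$.
By genericity, $q'$ also forces that every ordinal below $\delta$ has height less than $\delta$ in $\dot S$.
So it forces $\dot b\cap\delta\in\mathcal T$, as witnessed by the node of $\dot b$ at level $\delta$. This is a contradiction.
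\end{proof}

Write $\beta=\xi+1$ and $V':=V[H_\xi][b_\xi]$. It suffices to show that $b\in V'$.
The model $V[H_\beta]$ is a generic extension of $V'$ by $\QQ':=\{(x,c)\in\QQ_\xi\mid x\s b_\xi\}$.
Work in $V'$, and suppose that some condition forces $\dot b$ to be a new branch of $S$.

The set $\{\delta\mid f_\xi\res\delta\notin F^\xi_\delta\}$ is stationary, because it contains the club $\acc(C_\xi)$ in an extension with the same $\omega_1$.
Take a countable $N\prec\mathcal H_\theta$ containing the relevant objects, with $\delta:=N\cap\omega_1$ in this set. Enumerate $S_\delta$ as $\{s_n\mid n<\omega\}$.
Below the given condition, each member of $\QQ'\cap N$ has two extensions in $N$ that force incomparable nodes into $\dot b$.
So we can build a decreasing sequence of conditions $(x_n,c_n)\in N$ below the given one, with $\sup(c_n)$ converging to $\delta$, such that $(x_n,c_n)\Vdash s_n\notin\dot b$.

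The set $c:=\bigcup_nc_n\cup\{\delta\}$ is in $V$, by Corollary~\ref{nnr}.
A long enough initial segment $y$ of $b_\xi$ extends every $x_n$ and escapes $\delta$.
Then $(y,c)\in\QQ'$ is a lower bound of the sequence, and it forces that $\dot b$ misses $S_\delta$. This is a contradiction.
\end{proof}

\section{The failure of diamond on all Kurepa trees}\label{sec5}
Theorems~\ref{thma} and~\ref{thmc} both follow from the next result, applied over different ground models.

\begin{thm}\label{dichotomy}
Suppose that $\ch$ holds, $T$ is a free Souslin tree, and $\lambda=\lambda^{\aleph_1}$ is an infinite cardinal.
Then there is a proper $\aleph_2$-cc poset $\PP$, equivalent to one of size at most $\lambda$, that adds no new countable sequences of ordinals and forces the following:
\begin{enumerate}
\item $2^{\aleph_1}=\lambda$ and $T$ is elusive;
\item every $\aleph_1$-tree on $\omega_1$ is either elusive, or belongs, together with all of its branches, to an intermediate extension of $V$ by a poset of size at most $\aleph_1$.
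\end{enumerate}
\end{thm}
\begin{proof}
We build an iteration of length $\lambda$ with $|u_\xi|\le\aleph_1$ for all $\xi$. Call a closed set \emph{small} iff it has size at most $\aleph_1$.
Every subset of $\lambda$ of size at most $\aleph_1$ will be included in a small closed set.

By Lemma~\ref{density} and $\ch$, if $X$ is small, then $\PP_X$ is equivalent to a poset of size at most $\aleph_1$.
A reading is coded by a subset of $T\times\omega_1\times2$. By Corollary~\ref{nnr}, an obstacle is coded by a subset of $({}^{<\omega_1}2)^V$.
So, up to forced equality, there are at most $2^{\aleph_1}\le\lambda$ pairs of $\PP_X$-names for a reading and an obstacle.
Once $\PP_X$ has been defined, fix a list of these pairs indexed by $\lambda$.

Partition $\lambda$ into sets $B_{X,\nu}$ of size $\lambda$, for $X\in[\lambda]^{\le\aleph_1}$ and $\nu<\lambda$.
Suppose that $\xi\in B_{X,\nu}$. If $X$ is a closed subset of $\xi$, let $u_\xi:=X$, and let $(\dot\varphi_\xi,\dot F^\xi)$ be the $\nu^{\text{th}}$ pair on the list for $X$.
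Otherwise, let $u_\xi:=\emptyset$, and use the identity reading and the obstacle consisting of empty sets.

Put $\PP:=\PP_\lambda$. By Corollary~\ref{nnr} and Lemma~\ref{density}, it is proper, adds no new countable sequences of ordinals, and is equivalent to a poset of size at most $\lambda$.

\begin{claim}
$\PP$ has the $\aleph_2$-cc.
\end{claim}
\begin{proof}
Let $\aleph_2$ many conditions be given. By $\ch$, we may assume that their domains form a $\Delta$-system. Let $X$ be a small closed set including its root.
After discarding $\aleph_1$ many conditions, each domain meets $X$ only in the root.
Since $\PP_X$ has the $\aleph_2$-cc, two of the conditions, $p$ and $q$, are such that $p\res X$ and $q\res X$ have a common extension $r\in\PP_X$.
By induction on the coordinates, $r\cup(p\res(\lambda\setminus X))\cup(q\res(\lambda\setminus X))$ is a common extension of $p$ and $q$.
\end{proof}

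Let $H\s\PP$ be generic. By the chain condition, every subset of $\omega_1$ in $V[H]$ lies in $V[H_X]$ for some small closed $X$.
Counting these sets $X$ and the corresponding names gives $2^{\aleph_1}\le\lambda$ in $V[H]$.

\begin{claim}\label{catch}
For every reading $\varphi$ and obstacle $F$ in $V[H]$, and every $z\in T$, there are $\lambda$ many $\xi$ such that $\varphi_\xi=\varphi$, $F^\xi=F$ and $z\s b_\xi$.
The functions $f_\xi$ are pairwise distinct.
\end{claim}
\begin{proof}
Fix a small closed $X$ with $\varphi,F\in V[H_X]$, and $\nu$ such that the $\nu^{\text{th}}$ pair on the list for $X$ evaluates to $(\varphi,F)$.
As $\lambda^{\aleph_1}=\lambda$, the set $X$ is bounded in $\lambda$, so $B:=\{\xi\in B_{X,\nu}\mid X\s\xi\}$ has size $\lambda$.
In $V$, split $B$ into $\lambda$ many uncountable sets. Conditions have countable domains, so by density each of these sets contains some $\xi$ with $z\s b_\xi$.
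The last assertion holds because $f_\xi\in V[H_{\xi+1}]\setminus V[H_\xi]$.
\end{proof}

Given finite sets $e_\alpha\s T_\alpha$, apply Claim~\ref{catch} to the identity reading and the obstacle $\langle e_\alpha\mid\alpha<\omega_1\rangle$.
We get $\lambda$ many branches $f_\xi=b_\xi$ of $T$, each missing $e_\alpha$ for all $\alpha\in\acc(C_\xi)$. This proves (1).

For (2), let $S$ be an $\aleph_1$-tree on $\omega_1$, and fix a small closed $X$ with $S\in V[H_X]$.
If all branches of $S$ lie in $V[H_X]$, then the second alternative holds.
Otherwise, by Remark~\ref{reorder} and Lemma~\ref{branches}, there is a closed $X'\supseteq X$ such that, over $V[H_{X'}]$, some $z\in T$ forces some $T$-name $\dot f$ to be the characteristic function of a new branch of $S$.
In $V[H_{X'}]$, define
\[\varphi(x):=\begin{cases}
\{(s,j)\in\omega_1\times2\mid x\Vdash\dot f(s)=j\},&\text{if }z\s x;\\
\emptyset,&\text{if }x\subsetneq z;\\
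x,&\text{otherwise}.
\end{cases}\]
As $\dot f$ is forced to be new, $\varphi$ is a reading. It has two further properties, both of them absolute:
\begin{itemize}
\item for every $x\supseteq z$, the set $\varphi(x)^{-1}\{1\}$ is a chain in $S$;
\item for every $\alpha<\omega_1$, there are densely many $x\supseteq z$ for which this chain meets $S_\alpha$.
\end{itemize}
Consequently, whenever $X\s\xi$, $\varphi_\xi=\varphi$ and $z\s b_\xi$, the genericity of $b_\xi$ over $V[H_\xi]$ makes $f_\xi$ the characteristic function of a branch of $S$.

Now let $\langle e_\alpha\mid\alpha<\omega_1\rangle\in V[H]$ be a sequence of finite sets $e_\alpha\s S_\alpha$.
Let $F_\alpha\s{}^\alpha2$ consist of the characteristic functions of the sets $\{\gamma<\alpha\mid\gamma<_Ss\}$, for $s\in e_\alpha$.
Let $C$ be the club of all $\alpha$ such that $\bigcup_{\gamma<\alpha}S_\gamma=\alpha$.
If $\alpha\in C$ and a branch with characteristic function $f$ meets $e_\alpha$, then $f\res\alpha\in F_\alpha$.
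So Claim~\ref{catch}, applied to $\varphi$, $F$ and $z$, gives $\lambda$ many branches of $S$, the one coded by $f_\xi$ missing $e_\alpha$ for all $\alpha\in C\cap\acc(C_\xi)$.
Thus $S$ is elusive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
The first assertion is contained in Theorem~\ref{dichotomy}.
For the second, work in $\LL$, use Fact~\ref{freeexists}, and take $\lambda=\aleph_2$.
The extension satisfies $\ch$ and $2^{\aleph_1}=\aleph_2$. The forcing is equivalent to one of size $\aleph_2$, so the rest of $\gch$ is preserved.
\end{proof}

For Theorem~\ref{thmc}, we need a ground model over which the second alternative of Theorem~\ref{dichotomy}(2) cannot apply to a Kurepa tree.

\begin{fact}[Jin--Shelah, {\cite[Theorem~2]{JS}}]\label{js}
Suppose that $V$ is obtained by the L\'evy collapse $\Col(\omega_1,{<}\kappa)$ of an inaccessible cardinal $\kappa$.
If $\mathbb R\in V$ is a poset of size at most $\aleph_1$ that adds no new countable sequences of ordinals, then there are no Kurepa trees in $V^{\mathbb R}$.
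\end{fact}

\begin{proof}[Proof of Theorem~\ref{thmc}]
Let $V$ be the extension of the ground model by $\Col(\omega_1,{<}\kappa)$.
In $V$, we have $\kappa=\aleph_2$ and $\diamondsuit$, so $\ch$ holds and there is a free Souslin tree $T$.
As the collapse is $\kappa$-cc of size $\kappa$, we also have $\lambda^{\aleph_1}=\lambda$ in $V$.
Force over $V$ with the poset of Theorem~\ref{dichotomy}.
In the extension, $\ch$ holds, $\kappa=\aleph_2$, $2^{\aleph_1}=\lambda$, and $T$ is a binary Kurepa tree.

Let $S$ be an $\aleph_1$-tree that is not elusive. We may assume that its underlying set is $\omega_1$.
Then $S$ and all of its branches lie in an intermediate extension of $V$ by a poset of size at most $\aleph_1$.
That extension has no new countable sequences of ordinals, so $|\mathcal B(S)|\le\aleph_1$ by Fact~\ref{js}.
Hence every Kurepa tree is elusive.
Finally, if $\gch$ holds at the start and $\lambda=\kappa$, then both forcings are equivalent to posets of size $\kappa$, so $\gch$ holds at the end.
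\end{proof}

\subsection{Ramifications}
Theorems~\ref{thmb} and~\ref{thmc} together give the exact consistency strength.

\begin{cor}
The following are equiconsistent over $\zfc$:
\begin{enumerate}
\item there is an inaccessible cardinal;
\item $\gch$ holds, there is a Kurepa tree, and every Kurepa tree is elusive;
\item $\ch$ holds, and $\diamondsuit(T)$ fails for every binary Kurepa tree $T$.
\end{enumerate}
\end{cor}
\begin{proof}
Given (1), apply Theorem~\ref{thmc} over $\LL$, with $\lambda=\kappa$, to get a model of (2).
Clearly (2) implies (3). By Theorem~\ref{thmb}, (3) implies that $\omega_2$ is inaccessible in $\LL$.
\end{proof}

The tree in the main theorem of \cite{KRS} can be taken to be homogeneous or rigid. The constructions used there carry over to our setting.

\begin{cor}
In the models of Theorem~\ref{thma}, diamond fails on some homogeneous binary Kurepa tree and on some rigid binary Kurepa tree.
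\end{cor}
\begin{proof}
If diamond holds on a tree, then it holds on each of its downward-closed subtrees of height $\omega_1$.
For $k\in\{2,\omega\}$, let $T_{(k)}$ consist of the members of ${}^{<\omega_1}k$ that differ in finitely many places from a node of $T$ with the same domain.
These are Kurepa trees containing $T$, so diamond fails on both.
The tree $T_{(2)}$ is homogeneous, as in \cite[Corollary~4.10]{KRS}.
Every node of $T_{(\omega)}$ has infinitely many immediate successors. The proof of \cite[Corollary~4.11]{KRS} shows, in $\zfc$, that any such subtree of ${}^{<\omega_1}\omega$ is club-isomorphic to a rigid binary tree.
That tree is Kurepa, and diamond fails on it.
\end{proof}

We do not know whether the assumption $\non(\mathcal M)=\aleph_1$ can be dropped from Theorem~\ref{thmb}.

\begin{question}
Suppose that $\non(\mathcal M)>\aleph_1$ and that diamond fails on every Kurepa tree. Must $\omega_2$ be inaccessible in $\LL$?
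\end{question}

\end{document}
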